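\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\Di}{\mathcal{D}^{1,2}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Aharonov-Bohm eigenvalues via Taylor's formula]{Sharp asymptotics for Aharonov-Bohm eigenvalues with a moving pole via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Abatangelo and Felli on the variation of a simple Dirichlet eigenvalue of a half-integer Aharonov-Bohm operator whose pole moves along the tangent to a nodal line. A Taylor polynomial of the limit eigenfunction provides an explicit approximate eigenfunction for the new pole, and Green's formula then gives the leading term. No monotonicity formula, compactness argument or local estimate of the perturbed eigenfunctions is needed.
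\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper offers an elementary derivation of the rate at which a simple eigenvalue of an Aharonov-Bohm operator changes when the pole is displaced. The potential with pole $a\in\R^2$ and circulation $1/2$ is
\[
A_a(x)=A_0(x-a),\qquad A_0(x_1,x_2)=\frac{(-x_2,x_1)}{2(x_1^2+x_2^2)}.
\]
The spectrum of $(i\nabla+A_a)^2$ as a function of $a$ has been studied mainly for its link with nodal sets and spectral minimal partitions, see \cite{BNNNT,HHOO,NT}.

Let $\Omega\subset\R^2$ be bounded, open and simply connected, with $0\in\Omega$. For $a\in\Omega$ we work in
\[
H^{1,a}_0(\Omega,\C)=\Big\{v\in H^1_0(\Omega,\C):\tfrac{v}{|x-a|}\in L^2(\Omega,\C)\Big\},
\]
which is the completion of $C^\infty_{\rm c}(\Omega\setminus\{a\},\C)$ in the natural norm. The problem
\begin{equation}\label{eq:Ea}\tag{$E_a$}
(i\nabla+A_a)^2\varphi=\lambda\varphi\quad\text{in }\Omega,\qquad \varphi=0\quad\text{on }\partial\Omega,
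\end{equation}
understood weakly in this space, has eigenvalues $\lambda_1^a\le\lambda_2^a\le\cdots$, listed with multiplicity. We fix $n_0\geq 1$ such that
\begin{equation}\label{eq:simple}
\lambda_0:=\lambda_{n_0}^0\quad\text{is simple},
\end{equation}
we write $\lambda_a=\lambda_{n_0}^a$, and we choose an eigenfunction $\varphi_0$ of $(E_0)$ for $\lambda_0$ with $\int_\Omega|\varphi_0|^2\,dx=1$. By \cite[Theorem 1.3]{FFT}, there are an odd integer $k\ge1$ and $(\beta_1,\beta_2)\in\C^2\setminus\{(0,0)\}$ such that
\begin{equation}\label{eq:order}
r^{-k/2}\varphi_0(r\cos t,r\sin t)\to\frac{e^{it/2}}{\sqrt\pi}\Big(\beta_1\cos\frac{kt}2+\beta_2\sin\frac{kt}2\Big)\quad\text{as }r\to0^+,
\end{equation}
uniformly in $t\in[0,2\pi]$. This is what it means for $\varphi_0$ to have a zero of order $k/2$ at $0$.

Bonnaillie-No\"el, Noris, Nys and Terracini \cite{BNNNT} showed that $\lambda_a-\lambda_0=O(|a|^{(k+1)/2})$ for $k\ge3$, and L\'ena \cite{Lena} showed that $a\mapsto\lambda_a$ is analytic near $0$. The exact order and the leading coefficient were found by Abatangelo and Felli \cite{AF}. To state their result, we set, for odd $j\geq1$,
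\[
\psi_j(r\cos t,r\sin t)=r^{j/2}\sin\frac{jt}2,\qquad r\ge0,\ t\in[0,2\pi].
\]
Let $\R^2_+=\{x_2>0\}$ and $s=[1,+\infty)\times\{0\}$, and let $\Di_s(\R^2_+)$ be the completion of the real space $C^\infty_{\rm c}(\overline{\R^2_+}\setminus s)$ for the norm $\|\nabla v\|_{L^2(\R^2_+)}$. We define
\begin{equation}\label{eq:mk}
\mathfrak m_k=\min_{v\in\Di_s(\R^2_+)}J_k(v),\qquad
J_k(v)=\frac12\int_{\R^2_+}|\nabla v|^2\,dx-\int_0^1 v(x_1,0)\,\partial_2\psi_k(x_1,0)\,dx_1,
\end{equation}
where $\partial_2\psi_k(x_1,0)=\frac k2x_1^{k/2-1}$ is the derivative from above.

\begin{Theorem}[\cite{AF}, Theorem 1.2]\label{t:main}
Assume \eqref{eq:simple} and let $k,\beta_1,\beta_2$ be as in \eqref{eq:order}. Let $\mathfrak r$ be the half-line from $0$ tangent to a nodal line of $\varphi_0$ ending at $0$. Then $\mathfrak m_k<0$ and
\[
\frac{\lambda_0-\lambda_a}{|a|^k}\to-4\,\frac{|\beta_1|^2+|\beta_2|^2}{\pi}\,\mathfrak m_k\qquad\text{as }a\to0,\ a\in\mathfrak r.
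\]
\end{Theorem}

The proof in \cite{AF} combines two-sided minimax estimates, an Almgren-type monotonicity formula and a blow-up analysis of the eigenfunctions of \eqref{eq:Ea}. The theorem was extended to all directions in \cite{AF2}, and $\mathfrak m_k$ was computed in \cite{AFL}. The approach closest to ours is that of Felli, Noris, Ognibene and Siclari \cite{FNOS}, see also \cite{FNS}, which covers many coalescing poles and gives a second proof of Theorem \ref{t:main}. There the eigenvalue variation is expanded in terms of a corrector, defined by an $a$-dependent minimization problem in a cracked domain. The asymptotics of this corrector are then obtained from a Hardy inequality and a blow-up analysis.

Our observation is that, for one pole, a corrector can simply be written down. Let $k=2p+1$, $\be=(1,0)$ and $a=\eps\be$. After a change of gauge, $\varphi_0$ becomes a solution $u$ of $-\Delta u=\lambda_0u$ with a branch point at $0$. Consider the Taylor polynomial
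\begin{equation}\label{eq:T}
T_\eps u(x)=\sum_{n=0}^{p}\frac{\eps^n}{n!}\,(\partial_1^nu)(x-\eps\be).
\end{equation}
It solves the same equation \emph{exactly}, but its branch point is $a$. It has finite energy, because $u$ vanishes to order $p+\frac12$ and is differentiated at most $p$ times. Away from the poles it differs from $u$ by $O(\eps^{p+1})$. Gluing it to $u$ at a fixed distance from $0$ therefore gives an approximate eigenfunction, whose Rayleigh quotient equals $\lambda_a$ up to $O(\eps^{2p+2})=O(\eps^{k+1})$. Green's formula evaluates this quotient. The same operator produces the minimizer in \eqref{eq:mk}, which is $T_1\psi_k-\psi_k$.

We have not found the test function \eqref{eq:T} in the literature, but the other ingredients are known. The change of gauge is that of \cite{HHOO,FNOS}. Lemma \ref{l:cont} is contained in \cite{BNNNT,Lena}, and Lemma \ref{l:quasi} is a form of the Kato-Temple estimate \cite{Kato}; we include their short proofs. Approximate eigenfunctions, glued on a circle of radius $|a|$, already appear in \cite[Section 6]{BNNNT}. Differentiating a branched solution to obtain another one is also a familiar device, both for straight cracks (see \cite{DOT} for higher derivatives of the energy) and for $\mathbb Z/2$ eigenfunctions (see \cite{HHS} and its references). Apart from textbook facts, the only result we take for granted is \eqref{eq:order}, which defines the quantities in the statement.

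Section \ref{sec:prel} collects the preliminaries, and Section \ref{sec:profile} identifies the minimizer of $J_k$. The approximate eigenfunction is built in Section \ref{sec:approx}. In Section \ref{sec:sharp} we prove Theorem \ref{t:main}, and we show that one more computation recovers the results of \cite{AF2,AFL} mentioned above.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[-] $D_r$ is the open disk of radius $r$ centered at $0$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.
\item[-] $k=2p+1$, $\be=(1,0)$, and $s_\eps=[\eps,+\infty)\times\{0\}$ for $\eps\geq0$.
\item[-] We fix $R>0$ with $\overline{D_{3R}}\subset\Omega$, and a real $\chi\in C^\infty_{\rm c}(D_{2R})$ with $\chi=1$ in $D_R$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Change of gauge}\label{ss:gauge}
For $\eps\ge0$, let $\theta_\eps:\R^2\setminus s_\eps\to(0,2\pi)$ be the polar angle around $a=\eps\be$. Since $\nabla\theta_\eps=2A_a$, outside $s_\eps$ we have
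\begin{equation}\label{eq:gauge}
(i\nabla+A_a)^2\big(e^{i\theta_\eps/2}v\big)=-e^{i\theta_\eps/2}\Delta v.
\end{equation}
For an open set $G$ not containing $a$, let $\cS_\eps(G)$ be the space of those $v\in C^\infty(G\setminus s_\eps,\C)$ for which $e^{i\theta_\eps/2}v$ extends smoothly to $G$. Equivalently, $\sgn(x_2)\,v$ extends smoothly across $G\cap s_\eps$.

The second description shows that $\cS_\eps(G)$ is stable under differentiation, conjugation and multiplication by smooth functions, and that interior elliptic estimates hold in it up to the slit. Moreover, the product of two of its elements is smooth in $G$, so Green's formula for two such functions has no term on the slit. If $G$ does not meet the segment $[0,a]$, then $\cS_\eps(G)=\cS_0(G)$.

\subsection{Local behavior of the limit eigenfunction}
We set
\[
u=e^{-i\theta_0/2}\varphi_0,\qquad u_\eps(x)=\eps^{-k/2}u(\eps x),\qquad
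h(r\cos t,r\sin t)=\frac{r^{k/2}}{\sqrt\pi}\Big(\beta_1\cos\frac{kt}2+\beta_2\sin\frac{kt}2\Big),
\]
with $t\in(0,2\pi)$. Then $u\in\cS_0(\Omega\setminus\{0\})$ solves $-\Delta u=\lambda_0u$, and $h\in\cS_0(\R^2\setminus\{0\})$ is harmonic. By \eqref{eq:order}, $u_\eps\to h$ locally uniformly in $\R^2\setminus\{0\}$ as $\eps\to0^+$. Since $-\Delta(u_\eps-h)=\eps^2\lambda_0u_\eps$, interior estimates give
\begin{equation}\label{eq:conv}
u_\eps\to h\quad\text{with all derivatives, uniformly in }\{1\le|x|\le3\}\setminus s_0.
\end{equation}
In particular, taking $\eps=|x|$ for small $|x|$, we find for every $n\geq0$
\begin{equation}\label{eq:der}
|\nabla^nu(x)|\le C_n|x|^{k/2-n}\quad\text{in }D_{3R}\setminus s_0.
\end{equation}

\subsection{Two spectral lemmas}

\begin{Lemma}\label{l:cont}
For every $j\geq1$, $\lambda_j^a\to\lambda_j^0$ as $a\to0$.
\end{Lemma}
\begin{proof}
For small $|a|$, the map $\Phi(x)=x+\chi(x)a$ is a diffeomorphism of $\Omega$ with $D\Phi=I+O(|a|)$. The map $v\mapsto\tilde v=v\circ\Phi$ is a bijection from $H^{1,a}_0(\Omega,\C)$ onto $H^{1,0}_0(\Omega,\C)$, and
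\[
(i\nabla+A_0)\tilde v=D\Phi^{T}\big((i\nabla+A_a)v\big)\circ\Phi+B\tilde v,\qquad B=A_0-D\Phi^T(A_a\circ\Phi).
\]
The field $B$ vanishes in $D_R$, where $\Phi$ is a translation, and is uniformly $O(|a|)$ elsewhere. Hence $q_a(v)=\|(i\nabla+A_a)v\|/\|v\|$ satisfies $q_0(\tilde v)=(1+O(|a|))\,q_a(v)+O(|a|)$ uniformly in $v\neq0$. The minimax principle gives the claim.
\end{proof}

\begin{Lemma}\label{l:quasi}
Let $V_a\in H^{1,a}_0(\Omega,\C)$ and $F_a\in L^2(\Omega,\C)$ satisfy $(i\nabla+A_a)^2V_a-\lambda_0V_a=F_a$ weakly, for a family of poles $a\to0$. If $\|V_a\|\to1$ and $\|F_a\|\to0$, then
\[
(1+o(1))(\lambda_a-\lambda_0)=\int_\Omega F_a\overline{V_a}\,dx+O(\|F_a\|^2).
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:simple} and Lemma \ref{l:cont} for $j=n_0\pm1$, there is $d>0$ such that $|\lambda_j^a-\lambda_0|\ge d$ for all $j\ne n_0$ and small $|a|$. Let $c_j$ be the coefficients of $V_a$ in an orthonormal basis of eigenfunctions of \eqref{eq:Ea}. Those of $F_a$ are $(\lambda_j^a-\lambda_0)c_j$, so that
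\[
d^2\sum_{j\ne n_0}|c_j|^2\le d\sum_{j\ne n_0}|\lambda_j^a-\lambda_0|\,|c_j|^2\le\|F_a\|^2.
\]
Thus $|c_{n_0}|\to1$ and $\int_\Omega F_a\overline{V_a}\,dx=\sum_j(\lambda_j^a-\lambda_0)|c_j|^2=(\lambda_a-\lambda_0)|c_{n_0}|^2+O(\|F_a\|^2)$.
\end{proof}

\section{Limit profile}\label{sec:profile}

The operator $T_\eps$ defined in \eqref{eq:T} commutes with derivatives and maps $\cS_0(G)$ into $\cS_\eps(G+\eps\be)$. If $x_2\neq0$ and the segment $[x-\eps\be,x]$ lies in $G$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
(T_\eps v-v)(x)=-\int_0^\eps\frac{\sigma^p}{p!}\,(\partial_1^{p+1}v)(x-\sigma\be)\,d\sigma.
\end{equation}
For $v\in\cS_0(G)$ with $G\supset\{1\le|x|\le3\}$, we define
\begin{equation}\label{eq:Q}
Q(v)=\int_{\partial D_2}\Big(\overline v\,\partial_r(T_1v-v)-(T_1v-v)\,\partial_r\overline v\Big)\,ds.
\end{equation}
This quantity depends only on the derivatives of $v$ of order at most $p+1$ in $\{1\le|x|\le3\}$.

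\begin{Lemma}\label{l:profile}
The function $w=T_1\psi_k-\psi_k$ minimizes $J_k$, and $Q(\psi_k)=4\mathfrak m_k<0$.
\end{Lemma}
\begin{proof}
Since $\psi_j$ is the imaginary part of $(x_1+ix_2)^{j/2}$, we have
\[
T_1\psi_k(x)=\sum_{n=0}^p\binom{k/2}{n}\psi_{k-2n}(x-\be),
\]
where all the indices $k-2n$ are odd and positive. Each such $\psi_j$ is continuous, even in $x_2$, harmonic outside $s_0$ and zero on $s_0$, and $\partial_2\psi_j=0$ on the negative $x_1$-axis. So $w$ is continuous, even in $x_2$ and harmonic in $\R^2_+$, and its boundary values from above satisfy
\begin{equation}\label{eq:bc}
w=0\ \text{ for }x_1\ge1,\qquad \partial_2w=-\partial_2\psi_k\ \text{ for }0<x_1<1,\qquad\partial_2w=0\ \text{ for }x_1<0.
\end{equation}
Near $0$ and $\be$, the gradients of $w$ and $\psi_k$ grow at most like the inverse square root of the distance. These two points therefore give no contribution in the integrations by parts below.

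By \eqref{eq:taylor}, $w=O(|x|^{-1/2})$ and $\nabla w=O(|x|^{-3/2})$ at infinity, so $\nabla w\in L^2(\R^2_+)$. The truncations $\sgn(w)(|w|-\delta)^+$ have compact support disjoint from $s$, and their gradients tend to $\nabla w$ in $L^2$ as $\delta\to0^+$. Mollifying them, we see that $w\in\Di_s(\R^2_+)$.

From \eqref{eq:bc} we get $\int_{\R^2_+}\nabla w\cdot\nabla v\,dx=\int_0^1v\,\partial_2\psi_k\,dx_1$ for all $v\in C^\infty_{\rm c}(\overline{\R^2_+}\setminus s)$, and by density for all $v\in\Di_s(\R^2_+)$. Hence $w\not\equiv0$ is a critical point of the convex functional $J_k$, and
\[
\mathfrak m_k=J_k(w)=-\frac12\int_{\R^2_+}|\nabla w|^2\,dx=-\frac12\int_0^1w\,\partial_2\psi_k\,dx_1<0.
\]
Finally, by evenness and Green's formula in $D_2\cap\R^2_+$,
\[
Q(\psi_k)=2\int_{-2}^2\big(\psi_k\,\partial_2w-w\,\partial_2\psi_k\big)(x_1,0)\,dx_1=-2\int_0^1w\,\partial_2\psi_k\,dx_1=4\mathfrak m_k.
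\]
Here we used that $\partial_2w=\partial_2\psi_k=0$ on $(-2,0)$, $\psi_k=0$ on $(0,2)$ and $w=0$ on $(1,2)$.
\end{proof}

\section{Approximate eigenfunctions}\label{sec:approx}

For $a=\eps\be$ with $0<\eps<R/2$, we set $g=T_\eps u-u$ in $D_{2R}$ and
\[
U=\chi\,T_\eps u+(1-\chi)u=u+\chi g,\qquad f=-(\Delta+\lambda_0)U\qquad\text{in }\Omega.
\]
Both $u$ and $T_\eps u$ are annihilated by $\Delta+\lambda_0$. Hence
\begin{equation}\label{eq:f}
f=-(\Delta+\lambda_0)(\chi g)=-2\nabla\chi\cdot\nabla g-g\,\Delta\chi,
\end{equation}
and $f$ vanishes outside $D_{2R}\setminus D_R$.

\begin{Lemma}\label{l:approx}
The function $V=e^{i\theta_\eps/2}U$ belongs to $H^{1,a}_0(\Omega,\C)$ and is a weak solution of
\begin{equation}\label{eq:V}
(i\nabla+A_a)^2V-\lambda_0V=e^{i\theta_\eps/2}f.
\end{equation}
As $\eps\to0^+$, we have $\|U\|\to1$ and
\begin{equation}\label{eq:small}
|f|+|U-u|=O(\eps^{p+1})\quad\text{uniformly in }D_{2R}\setminus D_R.
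\end{equation}
\end{Lemma}
\begin{proof}
We write
\[
V=\chi\,e^{i\theta_\eps/2}\,T_\eps u+(1-\chi)\,e^{i(\theta_\eps-\theta_0)/2}\varphi_0.
\]
The second term is $\varphi_0$ times a smooth function on $\R^2$ that vanishes in $D_R$. The first term has compact support and is smooth outside $a$. By \eqref{eq:der}, and since $k/2-n\ge1/2$ for $n\le p$, it is $O(|x-a|^{1/2})$ and its gradient is $O(|x-a|^{-1/2})$. Thus $V\in H^{1,a}_0(\Omega,\C)\cap C^\infty(\Omega\setminus\{a\},\C)$. By \eqref{eq:gauge}, equation \eqref{eq:V} holds pointwise in $\Omega\setminus\{a\}$. It then holds weakly, because $C^\infty_{\rm c}(\Omega\setminus\{a\},\C)$ is dense in $H^{1,a}_0(\Omega,\C)$.

By \eqref{eq:der} again, $g$ is bounded in $D_{2R}$ uniformly in $\eps$. It tends to $0$ almost everywhere, so $\|U\|\to\|u\|=1$. Finally, the derivatives of $u$ are bounded in $D_{3R}\setminus D_{R/2}$. Applying \eqref{eq:taylor} to $u$ and $\nabla u$ gives $|g|+|\nabla g|=O(\eps^{p+1})$ in $D_{2R}\setminus D_R$, and \eqref{eq:small} follows from \eqref{eq:f}.
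\end{proof}

\section{Sharp asymptotics for the eigenvalue variation}\label{sec:sharp}

\subsection{Proof of the main result}

\begin{Proposition}\label{p:main}
If $a=\eps\be$, then $\eps^{-k}(\lambda_a-\lambda_0)\to Q(h)$ as $\eps\to0^+$.
\end{Proposition}
\begin{proof}
Since $f$ vanishes outside $D_{2R}\setminus D_R$ and $2(p+1)=k+1$, Lemmas \ref{l:quasi} and \ref{l:approx} give
\[
(1+o(1))(\lambda_a-\lambda_0)=\int_\Omega f\,\overline U\,dx+O(\eps^{k+1})=\int_\Omega f\,\overline u\,dx+O(\eps^{k+1}).
\]
We apply Green's formula to $\chi g$ and $\overline u$ in the annulus $D_{2R}\setminus\overline{D_{2\eps}}$. Its closure does not meet $[0,a]$, so there is no term on the slit (see \S\ref{ss:gauge}). Using \eqref{eq:f} and $(\Delta+\lambda_0)\overline u=0$, we obtain
\[
\int_\Omega f\,\overline u\,dx=\int_{\partial D_{2\eps}}\big(\overline u\,\partial_rg-g\,\partial_r\overline u\big)\,ds=\eps^k\,Q(u_\eps).
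\]
The last equality holds because $u(\eps x)=\eps^{k/2}u_\eps(x)$ and $g(\eps x)=\eps^{k/2}(T_1u_\eps-u_\eps)(x)$. By \eqref{eq:conv}, $Q(u_\eps)\to Q(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\rho$ be the rotation by an angle $\alpha$. Since $A_{\rho a}\circ\rho=\rho A_a$, composition with $\rho$ carries problem $(E_{\rho a})$ in $\Omega$ to problem $(E_a)$ in $\rho^{-1}\Omega$. The function $\varphi_0\circ\rho$ satisfies \eqref{eq:order} with $(\beta_1,\beta_2)$ replaced by
\begin{equation}\label{eq:rot}
e^{i\alpha/2}\Big(\beta_1\cos\frac{k\alpha}2+\beta_2\sin\frac{k\alpha}2,\ \beta_2\cos\frac{k\alpha}2-\beta_1\sin\frac{k\alpha}2\Big),
\end{equation}
which has the same norm. We may therefore assume that $\mathfrak r=s_0$.

Then $\varphi_0$ vanishes at points $r_n(\cos t_n,\sin t_n)$ with $r_n\to0^+$ and $t_n\to0$, so \eqref{eq:order} forces $\beta_1=0$. Hence $h=\beta_2\psi_k/\sqrt\pi$, and by Proposition \ref{p:main} and Lemma \ref{l:profile}
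\[
\lim_{\substack{a\to0\\ a\in\mathfrak r}}\frac{\lambda_0-\lambda_a}{|a|^k}=-\frac{|\beta_2|^2}{\pi}\,Q(\psi_k)=-4\,\frac{|\beta_1|^2+|\beta_2|^2}{\pi}\,\mathfrak m_k,
\]
with $\mathfrak m_k<0$.
\end{proof}

\subsection{Other directions and the value of the constant}
The proof of Theorem \ref{t:main} is complete. Since Proposition \ref{p:main} makes no assumption on the nodal lines, it also yields the results of \cite[Theorem 1.2]{AF2} and \cite[Theorem 2.3]{AFL}.

\begin{Corollary}
We have $\mathfrak m_k=-\frac{k\pi}{2^{2k+1}}\binom{k-1}{p}^2$. If $\mathfrak r$ has polar angle $\alpha_0$, then for every $\alpha$
\[
\frac{\lambda_0-\lambda_a}{|a|^k}\to-4\,\frac{|\beta_1|^2+|\beta_2|^2}{\pi}\,\mathfrak m_k\cos\big(k(\alpha-\alpha_0)\big)\qquad\text{as }a=|a|(\cos\alpha,\sin\alpha)\to0.
\]
\end{Corollary}
\begin{proof}
Let $z=re^{it}$ with $t\in(0,2\pi)$, and let $\gamma_j=4^{-j}\binom{2j}{j}$. Then $\partial_1^{p+1}z^{k/2}=\frac k2\,p!\,\gamma_p\,z^{-1/2}$. For $r>1$, \eqref{eq:taylor} and the binomial series give
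\[
T_1z^{k/2}-z^{k/2}=-\frac k2\gamma_p\int_0^1\sigma^p(z-\sigma)^{-1/2}\,d\sigma=-\frac k2\gamma_p\sum_{j\ge0}\frac{\gamma_j}{p+j+1}\,z^{-j-1/2}.
\]
The term with $j=p$ is $-\frac12\gamma_p^2z^{-k/2}$. Taking real and imaginary parts, we see that the component of $T_1h-h$ with angular frequency $k/2$ is
\[
\frac{\gamma_p^2}{2\sqrt\pi}\,r^{-k/2}\Big(-\beta_1\cos\frac{kt}2+\beta_2\sin\frac{kt}2\Big).
\]
By orthogonality, only this component contributes to \eqref{eq:Q}, and $Q(h)=\frac k2\gamma_p^2\,(|\beta_1|^2-|\beta_2|^2)$. This identity holds for any pair $(\beta_1,\beta_2)$. For the pair $(0,\sqrt\pi)$, Lemma \ref{l:profile} gives $4\mathfrak m_k=-\frac{k\pi}{2}\gamma_p^2$, which is the stated value.

For the second claim we may assume $\alpha_0=0$, so that $\beta_1=0$. We rotate by $\alpha$ and apply Proposition \ref{p:main} with the coefficients \eqref{eq:rot}. The limit of $|a|^{-k}(\lambda_0-\lambda_a)$ is then $\frac k2\gamma_p^2|\beta_2|^2\big(\cos^2\frac{k\alpha}2-\sin^2\frac{k\alpha}2\big)=-\frac4\pi|\beta_2|^2\,\mathfrak m_k\cos(k\alpha)$.
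\end{proof}

\end{document}
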